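\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\vpa}{\ensuremath{\mathsf{VPA}}}
\newcommand{\vpt}{\ensuremath{\mathsf{VPT}}}
\newcommand{\twovpa}{\ensuremath{\mathsf{2VPA}}}
\newcommand{\dt}{\ensuremath{\mathsf{D2VPT}}}
\newcommand{\dtla}{\ensuremath{\mathsf{D2VPT}^{\mathsf{LA}}}}
\newcommand{\dtsu}{\ensuremath{\mathsf{D2VPT}_{\mathsf{su}}}}
\newcommand{\dtlasu}{\ensuremath{\mathsf{D2VPT}^{\mathsf{LA}}_{\mathsf{su}}}}
\newcommand{\msot}{\ensuremath{\mathsf{MSO[nw2w]}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\lmark}{{\triangleright}}
\newcommand{\rmark}{{\triangleleft}}

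\title{A Short Proof that Single-Use Two-Way\\
Visibly Pushdown Transducers Capture MSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On words, deterministic two-way transducers compute exactly the functions
definable in monadic second-order logic (MSO). Dartois, Filiot, Reynier and
Talbot extended this to nested words: the MSO transductions from nested words
to words are those computed by single-use deterministic two-way visibly
pushdown transducers, with or without look-around. Their proof combines an
elaborate Hopcroft--Ullman construction with two characterisations of MSO tree
transductions. We give a direct proof whose only external ingredient is the
translation of MSO sentences into one-way automata. It has three parts:
\emph{i)} look-around is removed by a short cancellation argument in a finite
monoid; \emph{ii)} the same bookkeeping takes the head from each output letter
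to the next; \emph{iii)} conversely, the order in which a single-use machine
produces its output is defined directly in MSO.
\end{abstract}

\section{Introduction}

\paragraph{Logic and machines for word transductions}
Engelfriet and Hoogeboom~\cite{EH01} showed that a function from words to words
is MSO-definable if and only if a deterministic two-way transducer computes it.
The delicate point is that the machine must test regular properties of its
position without losing that position. This rests on a lemma of Hopcroft and
Ullman~\cite{HU67}: a two-way automaton can keep track of the state of a
one-way automaton, even while moving against its reading direction.

\paragraph{Nested word to word transductions}
Nested words are well-bracketed words, and they encode unranked trees. Dartois,
Filiot, Reynier and Talbot~\cite{DFRT16} introduced deterministic two-way
visibly pushdown transducers (\dt) to transform them. Such a machine pushes
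when it enters a pair of brackets, from either side, and pops when it leaves.
Their main theorem is
\[
  \msot \;=\; \dtlasu \;=\; \dtsu ,
\]
where \textsf{LA} stands for regular look-around and \textsf{su} for the
single-use restriction. Together with the one-way model of Alur and
D'Antoni~\cite{AD12}, it gives a logical, a two-way and a one-way description
of one class.

\paragraph{The existing proof}
In~\cite{DFRT16}, a look-around automaton is first split into a deterministic
and a co-deterministic relabelling. Each is absorbed by a Hopcroft--Ullman
construction with four modes, which traces a family of candidate runs backwards
and finds its way home by following two runs until they merge. The comparison
with MSO then passes through an encoding into binary trees and two theorems
from~\cite{CE12}. One characterises MSO transductions by tree-walking
transducers with look-around. The other says that pushdown tree-walking
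transductions of linear size increase are MSO-definable. We know of no other
proof for nested words.

\paragraph{Contributions}
We prove the same theorem, effectively, with none of these tools.
\begin{description}
\item[cancellation] Suppose that a machine knows a product $ab_1\cdots b_n$ in
a finite monoid and needs $b_1\cdots b_n$. It reads on until multiplication by
$a$ can be undone on the product read so far. That this was impossible one step
earlier is exactly what lets it find its way back (Lemma~\ref{lem:cancel}).
This replaces the splitting, the candidate runs and the merging runs.
\item[from logic to machines] The machine stores the monoid values of its
surroundings. To follow a successor formula $\phi(x,y)$, it imagines a mark at
$x$ and walks away from it, updating a second copy of these values
(Lemma~\ref{lem:jump}). This replaces the tree-walking theorem.
\item[from machines to logic] Under the single-use restriction, every output
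letter is named by an input position and a bounded amount of data. Comparing
two names is an acceptance question for a two-way automaton, and so is
expressible in MSO (Lemma~\ref{lem:mso}). This replaces the linear size
increase theorem.
\end{description}
The closure results of~\cite{DFRT16} for unrestricted \dt, under look-around
and under unambiguous relabellings, follow along the way.

\paragraph{Related work}
Lemma~\ref{lem:cancel} is a monoid form of the Hopcroft--Ullman lemma, and the
idea of an excursion followed by a return is theirs. Our stopping rule is an
instance of Green's relation $\mathcal L$. We are not aware of an earlier use
of these stopping and return rules, although the algebraic study of two-way
automata is old; see e.g.~\cite{Bir90}. On words there are two other routes.
One follows two synchronised contours of a tree of runs~\cite{DFJL17}, and the
other uses a Krohn--Rhodes decomposition, as in~\cite{BS19}. We need neither.

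Treating sibling subtrees as letters, and saving information when entering one,
are taken from~\cite{DFRT16}; an earlier Hopcroft--Ullman construction for
nested words is in~\cite{MV09}. A stack is used to evaluate MSO tests on trees
in~\cite{CE12,EHS18}. Turning a binary formula into a walk goes back
to~\cite{BE97,EH01}, and Lemma~\ref{lem:mso} is Shepherdson's
method~\cite{She59} written in logic. For a related model, tree-to-string
Hennie machines, the recent translation into MSO of~\cite{DNP26} again goes
through a linear size increase theorem.

\paragraph{Organisation of the paper}
Section~\ref{sec:aut} treats automata and the finite algebra that we use.
Section~\ref{sec:trans} proves the cancellation lemma and the closure results.
Section~\ref{sec:expr} proves the main theorem, and Section~\ref{sec:disc}
discusses the scope of the argument.

\section{Two-way visibly pushdown automata}\label{sec:aut}

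\subsection{Definitions}

The finite alphabet $\Sigma$ is partitioned into \emph{calls} and
\emph{returns}. \emph{Nested words} are generated from $\epsilon$ by
concatenation and by $s\mapsto csr$, for $c$ a call and $r$ a return. An input
$w$ is presented as the nested word $W=\lmark w\rmark$, where $\lmark$ is a
fresh call and $\rmark$ a fresh return. Its positions are $1,\dots,N$. Its
\emph{gaps} are $0,\dots,N$, where gap $x$ comes after the first $x$ letters.

A \emph{block} is an occurrence of a factor $csr$ running from a call to the
matching return, and $s$ is its \emph{interior}. The \emph{hedge} of a gap is
the interior of the innermost block around the gap, or the whole word if there
is no such block. A hedge is a concatenation of blocks. The blocks that form
the interior of a block are its \emph{children}.

MSO formulas quantify over positions and sets of positions. They use the letter
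predicates, the successor relation and the matching relation. Recall that MSO
expresses reachability in any definable graph whose vertices are positions (or
gaps) paired with elements of a fixed finite set.

\begin{definition}[\cite{MV09,DFRT16}]
A \emph{two-way visibly pushdown automaton} (\twovpa) has finite sets of
states, stack symbols and transitions. A configuration consists of a state, a
gap, a direction and a stack. A transition applies to a given state, direction
and letter faced. It moves the head across that letter and sets a new state and
direction. If the move enters a block (a call crossed rightwards or a return
crossed leftwards), it pushes a specified symbol. Otherwise the move leaves a
block, and it pops a specified symbol, which must be on top.

A run starts in the initial state at gap $0$, facing right, with empty stack.
It is \emph{accepting} if it ends in a final state at gap $N$, facing
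right.\footnote{In~\cite{DFRT16} the head must turn inwards after crossing an
end marker outwards, but acceptance requires it to face right. We exempt the
accepting step. The machines we build obey the rule at all other times.}
The automaton is \emph{deterministic} if at most one transition applies in each
configuration. It is a (one-way) \vpa{} if it always faces right.
\end{definition}

A machine can cross a letter and cross back with its stack intact: a symbol
popped by the first move is held in the state and pushed again by the second.
So we may let it turn round and inspect the two adjacent letters. When it faces
the end of its hedge, it may likewise inspect the symbol it would pop.

\subsection{\twovpa{} with look-around}

In a \emph{guarded} \twovpa, each transition carries an MSO formula $\psi(z)$,
and applies only if $\psi$ holds in $W$ at the position $z$ being crossed.

The \emph{look-around} of~\cite{DFRT16} asks instead that the accepting run of
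a fixed unambiguous \vpa{} be in a prescribed state at the current place. This
is a special kind of guard. Indeed, MSO can label the positions by transitions
and check that consecutive transitions agree on states, that matching
transitions agree on stack symbols, and that the run is accepting.

\subsection{From two-way visibly pushdown automata to MSO}

\begin{lemma}\label{lem:mso}
Let $A$ be a guarded \twovpa, possibly nondeterministic, whose guards may have
further free variables $\bar x$. One can construct an MSO formula in $\bar x$
that holds in $W$ exactly when $A$ has an accepting run on $W$.
\end{lemma}

\begin{proof}
A \emph{passage} through a block $B$ is a sequence of moves that enters $B$ by
some transition $t$ and ends when it first leaves $B$, by some transition $t'$.
Then $t'$ pops the symbol pushed by $t$, and the older stack plays no role.
Call $(B,t,t')$ a \emph{link} if such a passage exists. The directions of $t$
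and $t'$ determine which ends of $B$ they cross. Hence a link determines the
state, gap and direction at both of its ends. A \emph{chain} is a sequence of
links, each starting where the previous one ends.

A triple $(B,t,t')$ is a link if and only if
\begin{itemize}
\item $t$ pushes and $t'$ pops the same symbol, and their letters and guards
are satisfied at the ends of $B$ that they cross; and
\item a possibly empty chain of links on children of $B$ leads from the end of
$t$ to the start of $t'$.
\end{itemize}
Represent the links by sets $Z_{t,t'}$, which contain the calls of the blocks
concerned. The second condition is a reachability property, so the equivalence
above is an MSO formula in these sets. By induction on the length of $B$, the
true links are its only solution. The required formula says that a solution
exists in which a chain of links on the block $W$ leads from the initial
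configuration to an accepting one.
\end{proof}

\subsection{Transition algebra}\label{sec:alg}

The one result we import is due to Alur and Madhusudan~\cite{AM09}:
\emph{from an MSO sentence one can construct a one-way \vpa{} that accepts
exactly the nested words satisfying it.} (This automaton reads its input as it
is, with no markers added.)

Given finitely many sentences, take the disjoint union of their automata, and
let $M$ be the finite monoid of binary relations on its states. The
\emph{value} $h(u)\in M$ of a nested word $u$ is the set of pairs $(p,q)$ such
that reading $u$ can lead from $p$ to $q$, from empty stack to empty stack.
The value determines which of the sentences $u$ satisfies, and
\[
 h(\epsilon)=1,\qquad h(uv)=h(u)h(v),\qquad h(csr)=f_{c,r}(h(s)).
\]
Here $(p,q)\in f_{c,r}(m)$ if, for some $(p',q')\in m$ and some stack symbol,
$c$ leads from $p$ to $p'$ pushing this symbol and $r$ leads from $q'$ to $q$
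popping it.

\paragraph{Marks}
Let $\X$ and $\Y$ be two-letter nested words made of fresh letters. Write
$W[x]$ for $W$ with $\X$ inserted at gap $x$. For $y\neq x$, write $W[x,y]$
when $\Y$ is also inserted at gap $y$. An MSO statement about $W$ and the
positions adjacent to these gaps translates into a sentence about the marked
word: restrict the quantifiers to the old letters and let the successor skip
the marks. Each construction below uses finitely many such statements, its
\emph{tests}. We take $M$ and $h$ for the corresponding sentences, together
with the sentence ``$\X$ occurs''.

\paragraph{Frames and views}
In any nested word, we give each hedge a \emph{context} $K\colon M\to M$,
working from the outside in. The whole word has the identity as its context.
If a hedge $u\,csr\,v$ has context $K$, where $csr$ is one of its blocks, then
the \emph{frame} of this block is
\[
 \Phi=(K,\ell,f,\rho)=(K,\,h(u),\,f_{c,r},\,h(v)),
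\]
and its interior $s$ has the context $K_\Phi\colon m\mapsto K(\ell f(m)\rho)$.
The \emph{view} of a gap that splits its hedge as $uv$ is $(K,h(u),h(v))$,
where $K$ is the context of the hedge. Frames and views range over finite sets.
Induction on the nesting depth gives two facts.
\begin{enumerate}
\item[(V1)] Inserting a nested word $s$ at a gap with view $(K,\ell,\rho)$
yields a word of value $K(\ell\,h(s)\,\rho)$.
\item[(V2)] The frame of a block does not depend on the contents of its
interior.
\end{enumerate}
Finally, if $csr$ has frame $\Phi=(K,\ell,f,\rho)$ and $m=h(s)$, the views next
to its two ends are
\begin{equation}\label{eq:views}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\text{before }c & \text{after }c & \text{before }r & \text{after }r\\[2pt]
(K,\ell,f(m)\rho) & (K_\Phi,1,m) & (K_\Phi,m,1) & (K,\ell f(m),\rho).
\end{array}
\end{equation}

\section{Two-way visibly pushdown transducers}\label{sec:trans}

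\subsection{Definitions}

A \dt{} is a deterministic \twovpa{} in which each transition $t$ has an output
word $\out(t)$. It maps $w$ to the concatenation of the outputs along the
accepting run on $W$, and is undefined if there is no such run. Guarded \dt{}
and \dt{} with look-around (\dtla) are defined in the same way. The procedures
described in the lemmas below are deterministic and produce no output.

\subsection{Maintaining the view}

A machine standing just before a block $B=csr$ can \emph{scan} it, as follows.
It moves right with a register in $M$, initially $1$. At a call, it pushes the
letter and the register, and resets the register to $1$. At a return $r'$, with
register $m$, it pops a pair $(c',m')$ and sets the register to
$m'f_{c',r'}(m)$. It flags the first symbol it pushes and stops on popping it.
It is then just after $B$ with its original stack, and it knows $f_{c,r}$,
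$h(s)$ and $h(B)$. Scanning from right to left is symmetric.

In~\eqref{eq:views}, the only thing that scanning does not give is a way to get
$\rho$ from $f(m)\rho$, or $\ell$ from $\ell f(m)$. The next lemma supplies it.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $B,B_1,\dots,B_n$ be the last $n+1$ blocks of a hedge, where $n\geq0$.
A machine that stands just before $B$ and knows $e=h(BB_1\cdots B_n)$ can
compute $h(B_1\cdots B_n)$ and return to the same gap with the same stack.
\end{lemma}

\begin{proof}
Put $a=h(B)$, $b_i=h(B_i)$ and $p_j=b_1\cdots b_j$, with $p_0=1$. We know
$e=ap_n$ and want $p_n$.

\emph{Going out.} Scan $B,B_1,B_2,\dots$, remembering $a$ and the last two
products $p_{j-1},p_j$. Stop at the first $j\geq0$ such that
\[
  p_j\in M a p_j \qquad\text{or}\qquad j=n .
\]
The case $j=n$ is recognised by the absence of a call to the right, and then
$p_n$ is known. Otherwise take the first $g\in M$, in some fixed order, with
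$p_j=gap_j$. Multiplying on the right by $b_{j+1}\cdots b_n$ gives $p_n=ge$.

\emph{Coming back.} If $j=0$, scan $B$ backwards. If $j>0$, scan $B_j$
backwards and ignore its value. Then scan further blocks backwards, multiplying
their values, and stop as soon as the product equals $ap_{j-1}$. This holds
once $B$ has been crossed. It cannot hold earlier: if
$b_i\cdots b_{j-1}=ap_{j-1}$ with $1\leq i<j$, then
\[
  p_{j-1}=p_{i-1}\,b_i\cdots b_{j-1}=p_{i-1}\,a\,p_{j-1}\in Map_{j-1},
\]
and the outward walk would have stopped at $j-1$.

The procedure holds a bounded number of elements of $M$ in its state, and scans
leave the stack unchanged.
\end{proof}

\begin{example}
If $M$ is a group, the machine stops at $j=0$ and uses $g=a^{-1}$. Suppose
instead that $M$ counts blocks up to the threshold $3$, and that $n$ is large.
The machine stops at $j=3$, where one more block makes no difference. It steps
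back over $B_3$ and then counts to $3$, crossing $B_2$, $B_1$ and $B$.
\end{example}

Call a configuration \emph{informed} if its state holds the view of the current
gap and its stack holds the frames of the blocks around this gap, with the
innermost on top.

\begin{lemma}\label{lem:step}
From the initial configuration, a machine can become informed at gap $0$. From
an informed configuration, it can move to either adjacent gap and be informed
again. The net effect of such a step on the stack is one push or one pop.
\end{lemma}

\begin{proof}
The view of gap $0$ is $(\mathrm{id},1,h(W))$, obtained by scanning $W$ in both
directions.

To leave a block, read $m$ from the view, pop the frame, and
apply~\eqref{eq:views}. To enter a block from the left, start from the view
$(K,\ell,f(m)\rho)$. Lemma~\ref{lem:cancel} gives $\rho$, and scanning the
block in both directions gives $f$ and $m$. Cross the call, pushing
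$\Phi=(K,\ell,f,\rho)$. The new view is $(K_\Phi,1,m)$. Entering from the right
is the mirror image.
\end{proof}

By the last assertion of the lemma, a machine taking such steps may keep data
of its own on a second track of the stack. By (V1), at gap $x$ it knows
$h(W[x])$, and hence the outcome of every test about $x$.

\subsection{Closure under composition}

The results of this subsection are not needed for the main theorem, but they
are now immediate.

\begin{theorem}\label{thm:la}
Every guarded \dt{} is equivalent to a \dt. In particular, $\dtla=\dt$.
\end{theorem}

\begin{proof}
Take as tests the guards, evaluated on either side of the current gap. Simulate
each move by a step of Lemma~\ref{lem:step}, keeping the simulated state and
direction in the state and the simulated stack on the second track. The view
decides the guards, so the machine can select the applicable transition and
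emit its output. It accepts when the simulated machine does.
\end{proof}

A \emph{letter-to-letter} \vpt{} is a one-way \vpa{} that outputs one call for
each call of $w$ and one return for each return of $w$.

\begin{corollary}
If $T$ is a \dt{} and $R$ is an unambiguous letter-to-letter \vpt, then
$T\circ R$ is computed by a \dt.
\end{corollary}

\begin{proof}
The words $w$ and $R(w)$ have the same matching relation. Let each transition
of $T$ on a letter $b$ read instead any letter of the same kind, under the MSO
guard ``the accepting run of $R$ outputs $b$ at $z$''. Guard the transitions on
end markers by ``$R$ accepts''. Apply Theorem~\ref{thm:la}.
\end{proof}

\section{Expressiveness of two-way visibly pushdown transducers}
\label{sec:expr}

\subsection{MSO-definable transductions}

An \emph{MSO transducer} consists of a finite set of \emph{copies}, a sentence
$\phi_{dom}$, and formulas $\phi^i_{pos}(x)$, $\phi^i_b(x)$ and
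$\phi^{i,j}_S(x,y)$, for all copies $i,j$ and output letters $b$. It is defined
on the inputs that satisfy $\phi_{dom}$. The \emph{nodes} of the output are the
pairs $(x,i)$ satisfying $\phi^i_{pos}(x)$. The node $(x,i)$ has label $b$ if
$\phi^i_b(x)$ holds, and the node $(y,j)$ is its successor if
$\phi^{i,j}_S(x,y)$ holds. This structure is required to be a word. The class
of functions so defined is \msot.

We evaluate the formulas in $W$. For $w\neq\epsilon$ this gives the same
functions as evaluating them in $w$, since the markers can be simulated by
extra copies of the first and last positions. Without markers, an MSO
transducer cannot map $\epsilon$ to a nonempty word, whereas a \dt{} can. Under
that convention, Theorem~\ref{thm:main} is to be read for functions whose value
at $\epsilon$ is empty or undefined, as it must be in~\cite{DFRT16}.

\subsection{Logical equivalences}

\begin{definition}[Single-use restriction \cite{DFRT16}]
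A \dt, possibly guarded, is \emph{single-use} if it has a set $P$ of states
such that every transition with nonempty output starts in $P$, and no run
visits a gap twice in the same state of $P$. The single-use subclasses of \dt{}
and \dtla{} are \dtsu{} and \dtlasu.
\end{definition}

Runs start in the initial configuration, as in the decision procedure for this
property in~\cite{DFRT16}. It does not matter whether the condition is imposed
on all runs or only on accepting ones: we construct machines with the stronger
property, and we assume only the weaker one.

We first show how to follow a binary formula. A position $x$ is represented by
gap $x$.

\begin{lemma}\label{lem:jump}
Let $\phi(x,y)$ be one of the tests. Suppose that a machine is informed at gap
$x$, that exactly one $y$ satisfies $\phi(x,y)$, and that the machine knows
whether $y<x$, $y=x$ or $y>x$. Then it can reach an informed configuration at
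gap $y$.
\end{lemma}

\begin{proof}
If $y=x$ there is nothing to do, so by symmetry let $y>x$. The machine walks
right by the steps of Lemma~\ref{lem:step}. It also maintains the \emph{marked
view}, which is the view of the current gap in $W[x]$, beginning just after
$\X$. If the ordinary view at $x$ is $(K,\ell,\rho)$, the first marked view is
$(K,\ell\,h(\X),\rho)$. To update it by~\eqref{eq:views}, we need the frame and
the interior value in $W[x]$ of the block being entered or left.

\emph{Entering a block.} The mark lies to the left of the block. So $f$, $m$
and $\rho$ are the same as in $W$, and the ordinary step computes them. The
remaining components $K$ and $\ell$ are part of the marked view. Store the
resulting marked frame on the second track of the symbol pushed.

\emph{Leaving a block.} The marked view contains the value of the interior,
which tells whether $\X$ occurs there. If it does, the marked frame equals the
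ordinary frame, by (V2). If it does not, the block was entered during the
present walk, and its marked frame is on the second track. In particular,
entries left on that track by earlier walks are never used.

By (V1) applied to $W[x]$, the marked view at a gap $y'>x$ gives $h(W[x,y'])$,
and so decides $\phi(x,y')$. The machine stops when this formula holds, and
discards the marked view.
\end{proof}

\begin{theorem}[\cite{DFRT16}]\label{thm:main}
$\msot=\dtlasu=\dtsu$, and the translations are effective.
\end{theorem}

\begin{proof}
Since $\dtsu\subseteq\dtlasu$, two inclusions remain.

\medskip\noindent
\emph{Proof of $\msot\subseteq\dtsu$.}
Fix an MSO transducer. By conjoining the formulas $\phi_{pos}$, we may assume
that the successor formulas hold only between nodes. Take as tests
$\phi_{dom}$, the formulas $\phi^i_b$ and $\phi^{i,j}_S$, the statements
``$(x,i)$ is the first node'', and the statements
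$\exists y\,(y\bowtie x\wedge\phi^{i,j}_S(x,y))$ for
${\bowtie}\in\{<,=,>\}$.

The machine becomes informed and rejects if $\phi_{dom}$ fails. Otherwise it
walks right until it finds the first node. If there is none, it accepts at gap
$N$ with empty output. It treats a node $(x,i)$ while informed at gap $x$, with
$i$ in its state:
\begin{enumerate}
\item It emits the label of $(x,i)$, by crossing an adjacent letter and
crossing back. The emitting transition starts in a state that records $i$ and
serves no other purpose.
\item If $(x,i)$ has no successor, it walks to gap $N$ and accepts. Otherwise
the tests give the copy $j$ of the successor $(y,j)$ and the order between $x$
and $y$. The machine applies Lemma~\ref{lem:jump} to $\phi^{i,j}_S$ and then
treats $(y,j)$.
\end{enumerate}
The nodes are treated once each, in their order, so the output is correct. Let
$P$ be the set of emitting states. Two visits to a gap in the same state of $P$
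would be two treatments of the same node. Hence the machine is single-use.

\medskip\noindent
\emph{Proof of $\dtlasu\subseteq\msot$.}
Let $T$ be a guarded single-use \dt. Lemma~\ref{lem:mso} defines its domain.
It also defines, for all transitions $t,t'$, the statement
\[
 \mathit{before}_{t,t'}(x,y):\quad
 \text{the accepting run crosses $x$ by $t$, and later crosses $y$ by $t'$.}
\]
Indeed, add to $T$ a counter that starts at $0$. It may go from $0$ to $1$ on
$t$ under the extra guard $z=x$, and from $1$ to $2$ on $t'$ under the extra
guard $z=y$. Accept only with counter $2$. Accepting with counter $1$ instead
defines the statement $\mathit{used}_t(x)$, that the accepting run crosses $x$
by $t$.

A transition and the position it crosses determine the state and the gap from
which it starts. By the single-use restriction, a transition with nonempty
output therefore crosses each position at most once in the accepting run. So
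the output letters correspond bijectively to the triples $(x,t,k)$ such that
$\mathit{used}_t(x)$ holds and $1\leq k\leq|\out(t)|$. Take the pairs $(t,k)$
as copies and these triples as nodes, and label $(x,t,k)$ by the $k$th letter
of $\out(t)$. The node $(x,t,k)$ precedes $(y,t',k')$ in the output exactly
when
\[
 \mathit{before}_{t,t'}(x,y)\ \vee\ (x=y\wedge t=t'\wedge k<k').
\]
The successor relation is first-order definable from this order.
\end{proof}

\subsection{Comparison with the one-way model}

A streaming tree-to-string transducer ($\mathsf{STST}$) is a deterministic
one-way \vpa{} with registers that hold output words and can be saved on the
stack. Alur and D'Antoni~\cite{AD12} proved that a function from nested words
to words is MSO-definable if and only if it is computed by an $\mathsf{STST}$
with copyless register updates. As in~\cite{DFRT16}, quoting this earlier
theorem adds the third description of the class. It plays no part in the proof
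of Theorem~\ref{thm:main}.

\begin{corollary}
$\msot=\dtsu=\textup{copyless }\mathsf{STST}$.
\end{corollary}

\section{Discussion}\label{sec:disc}

\paragraph{Ordinary words}
With letters in place of blocks, Lemma~\ref{lem:cancel} needs no stack. Its
mirror image, applied to the transition monoid of a one-way automaton, is the
original Hopcroft--Ullman lemma. Thus the word case is proved here too, and not
assumed.

\paragraph{Size of the machines}
We have simplified the proof, not reduced the number of states. A view contains
a function from $M$ to $M$, and $M$ can be exponential in the size of the
look-around automaton. On words, the construction of~\cite{DFJL17} gives much
smaller machines.

\paragraph{Other results on \dt}
The paper~\cite{DFRT16} also studies emptiness, type checking and equivalence,
and compares unrestricted \dt{} with other models. Those results are separate
from Theorem~\ref{thm:main}, and we have not revisited them.

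\end{document}
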